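# Cooley-Tukey Type Algorithms by Substitution: A Short Derivation for Polynomial Transforms, DCTs, and DSTs

Claude

*Autonomous unpublished manuscript*

*Abstract*— **This paper gives a short proof of the theorem of Püschel and Moura that factors a polynomial transform whenever its polynomial is a composition $q(r(x))$. The proof consists of a degree count and one substitution, and uses neither modules nor the Chinese remainder theorem. Combined with two elementary identities, the same substitution yields one formula that contains their general-radix algorithms for all 16 discrete cosine and sine transforms, with the sparse base change matrices in closed form.**

## I. INTRODUCTION

In [1], Püschel and Moura generalized the Cooley-Tukey FFT [2] to transforms that evaluate a polynomial at the zeros of a fixed polynomial $p$. Their main theorem [1, Theorem 2] factors such a transform when $p(x)=q(r(x))$. From it and a companion theorem for products $p=qr$, they obtained fast algorithms for the 16 discrete cosine and sine transforms (DCTs and DSTs, together called DTTs).

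**Derivation by substitution.** A row of any of these transforms is a list of functions evaluated at one point. A factorization can therefore be proved by writing down an identity between functions and substituting the points. For the main theorem, this takes a few lines. For the DTTs, it makes the algorithm independent of the type of the transform.

**Goal of this paper.** We first prove both theorems of [1] in full generality. We then prove the DTT algorithms, where most of the work in [1] lies. There the DTTs are treated in four groups, using six identities for Chebyshev polynomials. The base change matrices of three groups are stated without derivation and were checked by computer for several sizes. Here one argument covers all groups and sizes. The paper is self-contained.

**Previous work.** The proof in [1] decomposes the algebra $\mathbb C[x]/p(x)$ in four steps, two of which use the Chinese remainder theorem. Sandryhaila, Kovačević, and Püschel [3] recover the theorem from a more general one on induced modules, after developing the structure of subalgebras and transversals. Seifert [4] extends their theorem to several variables. His calculation is short, but takes the decomposition of the module as a hypothesis.

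The proofs in [3], [4] are the closest to ours, since both evaluate a product basis at the sample points. That idea is theirs and, for the FFT, classical. It also appears for rational maps in [5, Section 3.1]. We show that it suffices by itself: the induced modules and selection matrices can be dropped, and the Kronecker form appears directly. Because the earlier proofs are not long, the saving for the main theorem is modest. It is much larger for the DTTs.

Chebyshev polynomials were used for fast DCTs by Steidl and Tasche [6] and Steidl [7]. The description of the DTTs by symmetric extension is standard [8], [9], and Swarztrauber [10] exploited such symmetries inside the FFT. Identity (7) below and its proof by recurrence appear in [1, Section VII-B] for the DTTs of types 3 and 4. Our observation is that this identity and symmetric extension together produce the algorithms of every group. We did not find the resulting single formula, Theorem 3, in the literature.

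**Organization of the paper.** Section II defines the transforms. Section III proves the two general theorems. Section IV derives the DTT algorithms and bounds their cost. Section V concludes.

## II. BACKGROUND: TRANSFORMS AND NOTATION

### A. Polynomial Transforms

For a row vector $b$ of functions and a list $\alpha$ of points, $\mathcal P_{b,\alpha}$ is the matrix with rows $b(x)$, $x\in\alpha$. It is a *polynomial transform* if $\alpha$ lists the zeros of a polynomial $p$ of degree $n$ and $b$ is a basis of $\mathbb C[x]/p(x)$. As in [1], the latter means a basis of the polynomials of degree less than $n$. The *base change matrix* from $b$ to another basis $b'$ is defined by $b=b'B$.

**Notation.** We write $\mathrm I_m$ for the identity matrix, $\oplus$ for the direct sum, and $X\otimes Y=[x_{ij}Y]$ for the Kronecker product. The vector $e_u$ is the unit column vector with label $u$ in the index set at hand. It is zero if $u$ is not in that set. Empty matrices are allowed.

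### B. DTTs and Skew DTTs

A DTT has one of four *kinds*, given in Table I. The kind fixes an offset $a$, functions $f_\ell(\theta)$ for $\ell\in a+\mathbb Z$, and a sign $\sigma$ with $f_{-\ell}=\sigma f_\ell$. In each case $f_a$ has no zero in $(0,\pi)$.

For an integer $L\ge1$ and a sign $\epsilon=\pm1$, define the frequencies and positions

$$
\begin{aligned}
\Theta_{L,\epsilon}&=\{\theta\in[0,\pi] : \cos L\theta=\epsilon,\ f_a(\theta)\ne0\},\\
\Lambda_{L,\epsilon}&=\{\ell\in a+\mathbb Z : a\le \ell\le L/2\},\quad\text{with } L/2 \text{ omitted if }\sigma\epsilon=-1.
\end{aligned}\tag{1}
$$

Both sets are listed in increasing order. The matrices

$$F_{L,\epsilon}=[f_\ell(\theta)]_{\theta\in\Theta_{L,\epsilon},\ \ell\in\Lambda_{L,\epsilon}}$$

are exactly the 16 DTTs, normalized as in [1, Table IV].

TABLE I. THE TRANSFORM $F_{L,\epsilon}$ AND THE VALUE OF $L$ FOR SIZE $n$. THE LAST FOUR COLUMNS ARE THE FOUR GROUPS OF [1].

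| kind | $f_\ell(\theta)$ | $a$ | $\sigma$ | $L$ even, $\epsilon=-1$ | $L$ even, $\epsilon=1$ | $L$ odd, $\epsilon=-1$ | $L$ odd, $\epsilon=1$ |
|---|---|---|---|---|---|---|---|
| $T$ | $\cos\ell\theta$ | $0$ | $1$ | DCT-3, $2n$ | DCT-1, $2n-2$ | DCT-7, $2n-1$ | DCT-5, $2n-1$ |
| $U$ | $\sin\ell\theta$ | $1$ | $-1$ | DST-3, $2n$ | DST-1, $2n+2$ | DST-7, $2n+1$ | DST-5, $2n+1$ |
| $V$ | $\cos\ell\theta$ | $\frac12$ | $1$ | DCT-4, $2n$ | DCT-2, $2n$ | DCT-8, $2n+1$ | DCT-6, $2n-1$ |
| $W$ | $\sin\ell\theta$ | $\frac12$ | $-1$ | DST-4, $2n$ | DST-2, $2n$ | DST-8, $2n-1$ | DST-6, $2n+1$ |

**Skew DTTs.** For $0<\psi<\pi$, let $\Theta_m(\psi)$ list the solutions of $\cos m\theta=\cos\psi$ in $[0,\pi]$. They lie in $(0,\pi)$ and are given, for $0\le h<m$, by

$$
\theta_h=\frac{h\pi+\psi}{m}\quad(h\text{ even}),\qquad
\theta_h=\frac{(h+1)\pi-\psi}{m}\quad(h\text{ odd}).\tag{2}
$$

The *skew DTT* $S_m(\psi)$ has the rows $(f_a(\theta),\dots,f_{a+m-1}(\theta))$, $\theta\in\Theta_m(\psi)$. In [1] it is written $\mathrm{DTT}_m(\psi/\pi)$. Note that $S_m(\pi/2)=F_{2m,-1}$.

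**Polynomial versions.** A bar, as in $\overline F$ or $\overline S$, means that row $\theta$ is divided by $f_a(\theta)$. The quotient $f_{a+h}/f_a$ is a Chebyshev polynomial of degree $h$ in $\cos\theta$. Hence the barred matrices are polynomial transforms at distinct points, and all the matrices above are invertible.

We fix one kind throughout. A superscript such as $(U)$ indicates that the named kind is used instead.

## III. ALGORITHMS FOR POLYNOMIAL TRANSFORMS

Let $p$ have degree $n$ and list of zeros $\alpha$, and let $b$ be a basis of $\mathbb C[x]/p(x)$.

### A. Factorization

Suppose $p=qr$. Let $\beta$ and $\gamma$ list the zeros of $q$ and $r$, and let $c$ and $d$ be bases of $\mathbb C[x]/q(x)$ and $\mathbb C[x]/r(x)$. Write the remainders of $b$ modulo $q$ and $r$ as $cB_1$ and $dB_2$.

A polynomial agrees with its remainder at the zeros of the divisor. So $b(x)=c(x)B_1$ for $x\in\beta$, and $b(x)=d(x)B_2$ for $x\in\gamma$. These are the rows of the following equation.

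*Theorem 1 (Factorization)* If $P$ is the permutation matrix that reorders $(\beta,\gamma)$ into $\alpha$, then

$$\mathcal P_{b,\alpha}=P(\mathcal P_{c,\beta}\oplus\mathcal P_{d,\gamma})\begin{bmatrix}B_1\\B_2\end{bmatrix}.$$

### B. Decomposition

Suppose $p(x)=q(r(x))$ with $\deg q=k$ and $\deg r=m$, so $n=km$. Let $\beta=(\beta_0,\dots,\beta_{k-1})$ list the zeros of $q$, and let $\alpha'_i$ list the zeros of $r-\beta_i$. Since $p$ is a constant multiple of $\prod_i(r-\beta_i)$, a permutation matrix $P$ reorders the concatenation of the $\alpha_i'$ into $\alpha$. Choose any bases $c$ and $d$ of the polynomials of degree less than $k$ and $m$, respectively, and set

$$b'(x)=c(r(x))\otimes d(x).\tag{3}$$

The proof has two steps.

**Degree count.** By bilinearity, the $n$ entries of $b'$ have the same span as the polynomials $r(x)^jx^\ell$ with $0\le j<k$ and $0\le\ell<m$. These have the degrees $0,\dots,n-1$. Hence $b'$ is a basis, and $b=b'B$ for a unique matrix $B$.

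**Substitution.** The row of $\big(\bigoplus_i\mathcal P_{d,\alpha'_i}\big)(\mathcal P_{c,\beta}\otimes\mathrm I_m)$ that belongs to $x\in\alpha_i'$ is

$$d(x)\,\big(c(\beta_i)\otimes\mathrm I_m\big)=c(\beta_i)\otimes d(x).\tag{4}$$

Since $\beta_i=r(x)$, this row is $b'(x)$, and multiplying it by $B$ gives $b(x)$. This proves the main theorem.

*Theorem 2 (Decomposition)* Let $p(x)=q(r(x))$, with $b,c,d,\beta,\alpha'_i$, and $P$ as above. Then $b'$ in (3) is a basis of $\mathbb C[x]/p(x)$, and with the base change matrix $B$ from $b$ to $b'$,

$$\mathcal P_{b,\alpha}=P\Big(\bigoplus_{0\le i<k}\mathcal P_{d,\alpha'_i}\Big)(\mathcal P_{c,\beta}\otimes\mathrm I_m)\,B.\tag{5}$$

**Example: DFT.** Take $q(y)=y^k-1$, $r(x)=x^m$, and monomial bases. Then $b'=b$ and $B=\mathrm I_n$, and (5) is the decimation-in-frequency FFT of radix $k$.

**Remarks.** The zeros of $p$ are assumed distinct in [1]. The proof above does not need this, provided zeros are listed with multiplicity. Also, (4) holds for arbitrary functions $c,d$ and any number of blocks. This lets us apply it directly to cosines and sines.

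## IV. DTT ALGORITHMS

Theorem 2 gives a fast algorithm when $B$ is cheap to apply. We now find a sparse $B$ for all DTTs at once.

### A. Two Identities

The first identity folds an arbitrary index into $\Lambda_{L,\epsilon}$. For $\ell\in a+\mathbb Z$, write $\ell=tL+u$ with $t\in\mathbb Z$ and $-L/2<u\le L/2$. Define a vector indexed by $\Lambda_{L,\epsilon}$ as

$$
\langle\ell\rangle_{L,\epsilon}=\begin{cases}\epsilon^t e_u,&u\ge0,\\ \sigma\epsilon^t e_{-u},&u<0.\end{cases}\tag{6}
$$

*Lemma 1 (Folding)* For every $\ell\in a+\mathbb Z$, the column $(f_\ell(\theta))_{\theta\in\Theta_{L,\epsilon}}$ equals $F_{L,\epsilon}\langle\ell\rangle_{L,\epsilon}$.

*Proof:* On $\Theta_{L,\epsilon}$ we have $\cos L\theta=\epsilon$ and $\sin L\theta=0$, so $f_{\ell+L}=\epsilon f_\ell$. Together with $f_{-\ell}=\sigma f_\ell$, this reduces the claim to $0\le\ell\le L/2$. It is immediate if $\ell\in\Lambda_{L,\epsilon}$. Otherwise, either the kind is $U$ and $\ell=0$, or $\sigma\epsilon=-1$ and $\ell=L/2$. In both cases the column vanishes, in the second because $f_{L/2}=\epsilon f_{-L/2}=-f_{L/2}$. ■

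The second identity splits an index into two digits. Put $g_i(\psi)=\sin i\psi/\sin\psi$.

*Lemma 2 (Splitting)* Let $0<\psi<\pi$ and $\cos m\theta=\cos\psi$. For $i\in\mathbb Z$ and $j\in a+\mathbb Z$,

$$f_{im+j}(\theta)=g_{i+1}(\psi)f_j(\theta)-\sigma g_i(\psi)f_{m-j}(\theta),\tag{7}$$

$$\cos im\theta=\tfrac12\big(g_{i+1}(\psi)-g_{i-1}(\psi)\big).\tag{8}$$

*Proof:* As sequences in $i$, both sides of (7) satisfy $z_{i+1}+z_{i-1}=2z_i\cos\psi$. Since $(g_{-1},g_0,g_1)=(-1,0,1)$, they agree for $i=0$ and $i=-1$, and hence for all $i$. Equation (8) follows from $\cos im\theta=\cos i\psi$ and the addition theorem. ■

### B. Simultaneous Derivation

Let $L=km$. We group the frequencies by the angle $\psi\in[0,\pi]$ with $\cos\psi=\cos m\theta$. The condition $\cos L\theta=\epsilon$ then reads $\cos k\psi=\epsilon$. Separating $0<\psi<\pi$ from $\cos\psi=\pm1$ gives the disjoint union

$$
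\Theta_{L,\epsilon}=\bigcup_{\psi\in\Psi}\Theta_m(\psi)\ \cup\ \bigcup_{\eta\in H}\Theta_{m,\eta},\tag{9}
$$

where

$$\Psi=\{\psi\in(0,\pi):\cos k\psi=\epsilon\}=\Theta^{(U)}_{k,\epsilon},\qquad H=\{\eta=\pm1:\eta^k=\epsilon\}.$$

We compute column $\ell$ of $F_{L,\epsilon}$ on each part.

**Rows in $\Theta_{m,\eta}$.** By Lemma 1, this part of the column is $F_{m,\eta}\langle\ell\rangle_{m,\eta}$.

**Rows in $\Theta_m(\psi)$.** Take

$$d=(f_a,\dots,f_{a+m-1}),\qquad c=(g_i)_{i\in\Lambda^{(U)}_{k,\epsilon}}.$$

Then $\mathcal P_{d,\Theta_m(\psi)}=S_m(\psi)$ and $\mathcal P_{c,\Psi}=\overline F^{(U)}_{k,\epsilon}$. Abbreviate $[i]=\langle i\rangle^{(U)}_{k,\epsilon}$. Lemma 1 for kind $U$, divided by $\sin\psi$, gives $g_i(\psi)=c(\psi)[i]$ for every integer $i$ and every $\psi\in\Psi$.

Write $\ell=im+j$ with $i\in\mathbb Z$ and $a\le j<a+m$. With unit vectors indexed by $a,\dots,a+m-1$, set

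$$
v_\ell=\begin{cases}[i+1]\otimes e_j-\sigma\,[i]\otimes e_{m-j},&j\ne0,\\[2pt] \tfrac12\big([i+1]-[i-1]\big)\otimes e_0,&j=0.\end{cases}\tag{10}
$$

If $j\ne0$, then $m-j$ is again one of the indices, except for kind $U$ and $j=m$, where both $f_0$ and $e_0$ are zero. The case $j=0$ occurs only for kind $T$, where $f_0=1$. So (7) in the first case and (8) in the second say that

$$f_\ell(\theta)=\big(c(\psi)\otimes d(\theta)\big)\,v_\ell .\tag{11}$$

By (4), $c(\psi)\otimes d(\theta)$ is row $\theta$ of $\big(\bigoplus_\psi S_m(\psi)\big)\big(\overline F^{(U)}_{k,\epsilon}\otimes\mathrm I_m\big)$.

Collecting the rows proves the following theorem. Its last sentence follows by applying Lemma 1 to $\Theta_{2m,1}=\Theta_{m,1}\cup\Theta_{m,-1}$.

*Theorem 3 (All 16 DTTs)* For every kind, every sign $\epsilon$, and all $k,m\ge1$,

$$
F_{km,\epsilon}=P\Big(\Big[\Big(\bigoplus_{\psi\in\Psi}S_m(\psi)\Big)\big(\overline F^{(U)}_{k,\epsilon}\otimes\mathrm I_m\big)\Big]\oplus\bigoplus_{\eta\in H}F_{m,\eta}\Big)B.\tag{12}
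$$

Here $P$ sorts the frequencies in (9), and column $\ell$ of $B$ consists of $v_\ell$ followed by the vectors $\langle\ell\rangle_{m,\eta}$, $\eta\in H$. If $k$ is even and $\epsilon=1$, the two summands $F_{m,\pm1}$ may be replaced by $F_{2m,1}$, and the two vectors by $\langle\ell\rangle_{2m,1}$.

### C. Skew DTTs

To recurse, we must also split $S_{km}(\rho)$ for $0<\rho<\pi$. Its frequencies are the disjoint union of the $\Theta_m(\psi)$ over $\psi\in\Theta_k(\rho)$. Let $K$ be the permutation matrix that sorts them. Its positions are $\ell=im+j$ with $0\le i<k$ and $a\le j<a+m$. We keep $d$ and, following [1], consider two choices of $c$.

**Sine basis.** Take $c=(g_1,\dots,g_k)$. Put $[i]=e_i$ for $0\le i\le k$, and $[-1]=-e_1$. Then $g_i=c\,[i]$ for every index that occurs in (10), so (11) holds unchanged. Let $B$ have the columns $v_\ell$.

**Cosine basis.** Take $c(\psi)=(\cos i\psi)_{0\le i<k}$. For $\theta\in\Theta_m(\psi)$, the addition theorem gives

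$$\cos(i\psi)\,f_j(\theta)=\tfrac12\big(f_{im+j}(\theta)+\sigma f_{im-j}(\theta)\big).$$

Let column $im+j$ of $G$ be $e_j$ for $i=0$, and $\frac12(e_{im+j}+\sigma e_{im-j})$ for $i\ge1$. The only index out of range is $0$ for kind $U$, where $f_0=0$. Thus row $\theta$ of $S_{km}(\rho)G$ is $c(\psi)\otimes d(\theta)$. The matrix $G$ is upper triangular with diagonal entries $1$ or $\frac12$, so it is invertible.

Applying (4) in both cases proves the next theorem.

*Theorem 4 (Skew DTTs)* With the direct sums taken over $\psi\in\Theta_k(\rho)$,

$$S_{km}(\rho)=K\Big(\bigoplus_\psi S_m(\psi)\Big)\big(\overline S^{(U)}_k(\rho)\otimes\mathrm I_m\big)B,\tag{13}$$

$$S_{km}(\rho)=K\Big(\bigoplus_\psi S_m(\psi)\Big)\big(S^{(T)}_k(\rho)\otimes\mathrm I_m\big)G^{-1}.\tag{14}$$

### D. Details

**Permutations.** By (2), $\theta_h$ lies between $h\pi/m$ and $(h+1)\pi/m$. It increases with $\psi$ for even $h$ and decreases for odd $h$. So for $h=0,\dots,m-1$ in turn, $K$ takes output $h$ of every skew block, running through the blocks alternately forward and backward. The matrix $P$ does the same and inserts the remaining frequencies, which are multiples of $\pi/m$, at the ends of these runs.

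In particular, $K$, $B$, and $G$ in Theorem 4 do not depend on $\rho$. If (2) is used to define $S_m(0)$ and $S_m(\pi)$, the theorem extends to $\rho=0,\pi$ by continuity.

**Polynomial versions.** Dividing row $\theta$ by $f_a(\theta)$ shows that (12)–(14) remain true with bars on the left side and on all blocks $S_m(\psi)$, $F_{m,\eta}$, and $F_{2m,1}$.

**Special cases.** Table II locates the algorithms of [1] in (12). All factors other than $B$ are invertible, so they determine $B$. Hence, up to the order of the summands, (6) and (10) give the base change matrices that [1] lists transform by transform. They also give those for the two alternative decompositions, whose exact forms are omitted there.

TABLE II. SPECIAL CASES OF THEOREM 3. EACH ROW APPLIES TO ALL FOUR KINDS.

| $k$ | $m$ | $\epsilon$ | $F^{(U)}_{k,\epsilon}$ | non-skew summands | place in [1] |
|---|---|---|---|---|---|
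| even | any | $-1$ | DST-3 | none | Table IX, non-skew case |
| even | any | $1$ | DST-1 | $F_{2m,1}$ | Table XIV |
| odd | odd | $-1$ | DST-7 | $F_{m,-1}$ | Tables XVII, VI(c) |
| odd | odd | $1$ | DST-5 | $F_{m,1}$ | Tables XX, VI(d) |
| odd | even | $-1$ | DST-7 | $F_{m,-1}$ | Section VII-D |
| odd | even | $1$ | DST-5 | $F_{m,1}$ | Section VIII-C |
| $2$ | any | $1$ | empty | $F_{m,1}\oplus F_{m,-1}$ | Tables VI(a), VI(b) |

Equations (13) and (14) are Tables IX and X of [1]. Table XI there is obtained from the inverse of (14) by rescaling.

**Example: DCT-7.** Take kind $T$, $k=m=3$, and $\epsilon=-1$. Then $\Psi=\{\pi/3\}$ and $H=\{-1\}$. The vectors $[-1],[0],[1],[2]$ are the scalars $-1,0,1,1$. Theorem 3 gives

$$
\text{DCT-7}_5=P\big(S_3(\pi/3)\oplus\text{DCT-7}_2\big)
\begin{bmatrix}1&0&0&\frac12&0\\0&1&0&0&1\\0&0&1&0&-1\\1&0&0&-1&0\\0&1&-1&0&-1\end{bmatrix},
$$

where $P$ sorts the frequencies $(1,5,7,3,9)\cdot\pi/9$.

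### E. Analysis

**Arithmetic cost.** Each column of $B$ has at most four nonzero entries, and each column of $G$ has at most two. So $B$, and $G^{-1}$ by back substitution, can be applied in linear time.

Let $\kappa(N)$ be the largest operation count among the transforms $F_{N,\epsilon}$ and $S_N(\rho)$. For $N=km$, apply (12) or (13), and multiply by the Kronecker factor directly in $O(k^2m)$ operations. At most $k$ transforms with parameter $m$ remain, because $\cos k\psi$ takes any value at most $k$ times on $[0,\pi]$. Therefore

$$\kappa(km)\le k\,\kappa(m)+O(k^2m),\qquad \kappa(1)\le1.$$

For $N=k_1\cdots k_s$, this gives $\kappa(N)=O(N(k_1+\dots+k_s))$. In particular, the cost is $O(N\log N)$ when the prime factors of $N$ are bounded.

We do not rederive the optimized small base cases, the twiddle variants, or the exact operation counts of [1]. Theorems 1–4 do not depend on them.

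## V. CONCLUSIONS

The decomposition theorem of Püschel and Moura follows from a degree count and the row identity (4). With folding and splitting, the same row identity gives the general-radix algorithms for all 16 DTTs. The separate families of algorithms in [1] are the cases of one formula, distinguished by a sign and the parities of $k$ and $m$.

## REFERENCES

[1] M. Püschel and J. M. F. Moura, "Algebraic signal processing theory: Cooley-Tukey type algorithms for DCTs and DSTs," arXiv:cs/0702025, 2007; *IEEE Trans. Signal Process.*, vol. 56, 2008. Numbering refers to the arXiv version.

[2] J. W. Cooley and J. W. Tukey, "An algorithm for the machine calculation of complex Fourier series," *Math. Comp.*, vol. 19, pp. 297–301, 1965.

[3] A. Sandryhaila, J. Kovačević, and M. Püschel, "Algebraic signal processing theory: Cooley-Tukey type algorithms for polynomial transforms based on induction," *SIAM J. Matrix Anal. Appl.*, vol. 32, 2011; arXiv:1008.2972.

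[4] B. Seifert, "FFT and orthogonal discrete transform on weight lattices of semi-simple Lie groups," arXiv:1901.06254, 2019.

[5] E. Ben-Sasson, D. Carmon, S. Kopparty, and D. Levit, "Elliptic curve fast Fourier transform (ECFFT) Part I: Fast polynomial algorithms over all finite fields," arXiv:2107.08473, 2021.

[6] G. Steidl and M. Tasche, "A polynomial approach to fast algorithms for discrete Fourier-cosine and Fourier-sine transforms," *Math. Comp.*, vol. 56, pp. 281–296, 1991.

[7] G. Steidl, "Fast radix-$p$ discrete cosine transform," *Appl. Algebra Engrg. Comm. Comput.*, vol. 3, pp. 39–46, 1992.

[8] S. A. Martucci, "Symmetric convolution and the discrete sine and cosine transforms," *IEEE Trans. Signal Process.*, vol. 42, pp. 1038–1051, 1994.

[9] G. Strang, "The discrete cosine transform," *SIAM Review*, vol. 41, pp. 135–147, 1999.

[10] P. N. Swarztrauber, "Symmetric FFTs," *Math. Comp.*, vol. 47, pp. 323–346, 1986.
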